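\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}, leftmargin=*}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\oC}{\overline{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\rk}{rk}

\title[Numerically trivial automorphism groups of order $4$]{A short proof of the Cai--Liu theorem on numerically trivial automorphism groups of order $4$}
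\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a regular complex surface with ample canonical class and $\chi(\sO_S)\geq 56$. Cai and Liu proved that if exactly four automorphisms of $S$ act trivially on $H^*(S,\QQ)$, then they form a Klein four-group and $S$ is isogenous to a product of unmixed type. We give a short proof that needs no classification of singular fibers of genus $2$, $3$ or $5$. Examples with arbitrarily large invariants show that ampleness cannot be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
For a smooth complex projective surface $S$, let $\Aut_\QQ(S)$ be the group of \emph{numerically trivial} automorphisms, those acting as the identity on $H^*(S,\QQ)$. For minimal surfaces of general type the following is known.
\begin{itemize}[leftmargin=*]
\item The group has order at most $4$ once $\chi(\sO_S)>188$ (\cite{Cai04}), whereas order $192$ occurs with $\chi(\sO_S)=1$ (\cite{CF26}).
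\item Order $4$ forces $q(S)\leq 1$ (\cite{CLZ13}), and when $q(S)=1$ it forces $S$ to be isogenous to a product (\cite{CL18}).
\end{itemize}
The purpose of this paper is to give a short proof of the corresponding result for regular surfaces.

\begin{thm}[{Cai--Liu \cite[Theorem~1.1]{CL24}}]\label{main}
Suppose that $S$ is a smooth complex projective surface with $K_S$ ample, $q(S)=0$, $\chi(\sO_S)\geq 56$ and $|\Aut_\QQ(S)|=4$. Then $\Aut_\QQ(S)\cong(\ZZ/2\ZZ)^2$, and $S$ is isogenous to a product of curves of unmixed type.
\end{thm}

It was conjectured in \cite[Conjecture~1.2]{CL24} that, for large $\chi(\sO_S)$, the conclusion holds for all minimal regular surfaces of general type with $|\Aut_\QQ(S)|=4$. Example~\ref{ex} shows that it does not.

The only earlier proof of Theorem~\ref{main} that we know is the original one. It obtains from the canonical map a fibration of genus $3$ or $5$ whose fibers are preserved by $G=\Aut_\QQ(S)$. It then lists the possible singular fibers with their $G$-actions in three separate situations, more than thirty types in all, and solves linear equations for the number of fibers of each type. We start from the same fibration, and replace the lists by two observations.
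\begin{itemize}[leftmargin=*]
\item If $G\cong(\ZZ/2\ZZ)^2$, then $G$ lies in a group $\tG\cong(\ZZ/2\ZZ)^3$, and $2K_S$ descends to an ample \emph{Cartier} divisor on the ruled surface $S/\tG$, of degree $1$ or $2$ on the rulings. So $S/\tG$ is a conic bundle. It has no reducible fiber, trivially so in genus $3$, and a signature computation then finishes both genera at once.
\item If $G\cong\ZZ/4\ZZ$, the essential case is genus $3$. The triviality of the action on $H^*(S,\Omega_S^1)$ produces two relative $1$-forms with poles on only three fibers. Restricting them to the horizontal curve fixed by the involution of $G$ shows that this curve splits in two. A look at a single fiber then gives a contradiction.
\end{itemize}
The construction of the fibration is also simplified. An elementary inequality (Lemma~\ref{lem: KM}) and the Hodge index theorem take the place of the Bogomolov--Miyaoka--Yau inequality and of Xiao's results on hyperelliptic and genus $2$ fibrations.

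No result of \cite{CL24} is assumed, but several ideas come from there, and from \cite{Cai04, CL18} before it: the use of the canonical map and of the fixed point formulas, the group $\tG$, two local arguments in Lemma~\ref{lem: no split}, and the count of fixed points on the base locus in Section~\ref{sec: proof}. The degree $8$ map onto a ruled surface appears already in \cite{CL18}.

Section~\ref{sec: local} recalls standard facts. Sections~\ref{sec: V4} and \ref{sec: C4} treat fibrations with an action of $(\ZZ/2\ZZ)^2$ and of $\ZZ/4\ZZ$. Theorem~\ref{main} is proved in Section~\ref{sec: G4}, and Section~\ref{sec: ex} contains the examples.

\medskip

\noindent{\bf Notation and Conventions.}
The ground field is $\CC$.
\begin{itemize}[leftmargin=*]
\item In Sections~\ref{sec: local}--\ref{sec: G4}, $S$ is a smooth projective surface with $q(S)=0$ and $K=K_S$ ample. We write $\chi=\chi(\sO_S)=p_g(S)+1$.
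\item $e$ is the topological Euler characteristic and $\Sign$ the signature. Thus $e(S)=12\chi-K^2$ and $\Sign(S)=K^2-8\chi$.
\item A \emph{fibration} $f\colon S\to\PP^1$ has connected fibers; $F$ is a general fiber and $g$ its genus. An automorphism $\sigma$ is \emph{fiber-preserving} if $f\circ\sigma=f$.
\item $X^\sigma$ is the fixed locus of $\sigma$ on $X$. The \emph{fixed curve} of $\sigma$ is the one-dimensional part of $S^\sigma$, which may be empty or disconnected.
\item $S$ is \emph{isogenous to a product of unmixed type} if it is the quotient of a product of two curves of genus $\geq2$ by a finite group acting faithfully on each curve and freely on the product (\cite{Cat00}).
\end{itemize}

\section{Fixed loci of automorphisms}\label{sec: local}

\subsection{Fixed point formulas}
By Cartan's lemma, a finite abelian group fixing a point of a smooth surface acts diagonally in suitable local coordinates. In particular fixed loci are smooth. Two familiar properties of $\sigma\in\Aut_\QQ(S)\setminus\{1\}$ will be used freely (cf.~\cite{Pet79, CL18}).
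\begin{itemize}[leftmargin=*]
\item An irreducible curve $C$ with $C^2<0$ is $\sigma$-invariant, because $C\cdot\sigma(C)=C^2<0$. So if $\sigma$ is fiber-preserving, it preserves each component of each fiber.
\item Holomorphic $2$-forms are $\sigma$-invariant, so they vanish at each fixed point where $\det(d\sigma)\neq1$. In particular the fixed curve of $\sigma$ lies in the fixed part of $|K|$.
\end{itemize}

For $\gamma\in\Aut(S)$, let $\Sign(\gamma)$ be the difference of its traces on the positive and negative parts of $H^2(S,\RR)$. The $G$-signature theorem (\cite[\S6]{AS68}) states that for $\gamma\neq1$
\begin{equation}\label{eq: Gsign}
\Sign(\gamma)=-\sum_p\cot\frac{\theta_p}{2}\cot\frac{\theta'_p}{2}+\sum_C\frac{C^2}{\sin^2(\theta_C/2)}.
\end{equation}
Here $p$ runs over the isolated fixed points, with rotation angles $\theta_p,\theta_p'$, and $C$ over the components of the fixed curve, with normal rotation angle $\theta_C$. For an involution with fixed curve $R$ the right side is $R^2$. The following consequences are known (cf.~\cite[Lemma~2.1]{Cai12}, \cite[\S2]{CL24}).

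\begin{lem}\label{lem: lef}
Let $\alpha\in\Aut_\QQ(S)$ be an involution with fixed curve $R$. Then
\begin{equation}\label{eq: inv}
8\chi=K^2-R^2.
\end{equation}
Suppose that $\alpha=\sigma^2$ with $\sigma\in\Aut_\QQ(S)$, and write $R=A+B$, where $A$ is the fixed curve of $\sigma$. Let $k_1$ be the number of fixed points of $\sigma$ at which $d\sigma$ is the scalar $\pm i$, and let $k_2=\#B^\sigma$. Then
\begin{equation}\label{eq: order4}
4\chi=2k_1+k_2+e(A)+2B^2.
\end{equation}
\end{lem}
\begin{proof}
The first formula is $\Sign(S)=\Sign(\alpha)=R^2$. Let $k_3$ count the remaining isolated fixed points of $\sigma$, where the eigenvalues are $i,-i$. The topological Lefschetz formula and \eqref{eq: Gsign} give
\[
e(S)=k_1+k_2+k_3+e(A),\qquad \Sign(\sigma)=k_3-k_1+2A^2.
\]
Now substitute into $4\chi=e(S)+\Sign(S)=e(S)-\Sign(\sigma)+2(A^2+B^2)$.
\end{proof}

\subsection{Fibred surfaces}
If a group $G$ of order $4$ acts faithfully on a smooth curve $F$ of genus $g$, the Riemann--Hurwitz formula reads
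\begin{equation}\label{eq: RH}
2g-2=8\bigl(g(F/G)-1\bigr)+\rho,\qquad\text{where $\rho=0$ or $\rho\geq4$.}
\end{equation}
Indeed, a branch point of index $2$ or $4$ contributes $2$ or $3$ to $\rho$, and the local monodromies have product $1$ since $G$ is abelian. For the same reason, if $\rho=4$, then one involution has four fixed points and the other nontrivial elements have none.

\begin{lem}\label{lem: product}
Let $f\colon S\to\PP^1$ be a fibration. Suppose that $n$ distinct fibers are divisible by $2$ as divisors, and that $4\chi=(g-1)(n-4)$. Then $S$ is isogenous to a product of unmixed type.
\end{lem}
\begin{proof}
Let $B\to\PP^1$ be the $(\ZZ/2\ZZ)^{n-1}$-cover branched at the $n$ given points, and $S'$ the normalization of $S\times_{\PP^1}B$. Then $S'\to S$ is \'etale, so
\[
\chi(\sO_{S'})=2^{n-1}\chi=(g-1)(g(B)-1).
\]
A relatively minimal fibration of genus $g\geq2$ satisfying this equality is a holomorphic fiber bundle (\cite[III.18]{BHPV04}). As $\Aut(F)$ is finite, $S'\to B$ becomes trivial over a finite \'etale cover $C\to B$, which we may take to be Galois over $\PP^1$. Then $C\times F\to S$ is \'etale and Galois, with group $\mathrm{Gal}(C/\PP^1)$. This group acts diagonally, again because $\Aut(F)$ is finite. Dividing by the kernel of its action on $F$ makes it faithful on both factors.
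\end{proof}

\section{Fibrations of genus 3 and 5 with \texorpdfstring{$(\ZZ/2\ZZ)^2$}{(Z/2Z)2}-action}\label{sec: V4}

This section is devoted to the following result.

\begin{thm}\label{thm: V4}
Let $f\colon S\to\PP^1$ be a fibration, and $G\cong(\ZZ/2\ZZ)^2$ a group of fiber-preserving, numerically trivial automorphisms. If $(g,g(F/G))$ is $(3,1)$ or $(5,2)$, then $S$ is isogenous to a product of unmixed type.
\end{thm}

By \eqref{eq: RH}, two of the involutions of $G$ act freely on $F$ if $g=3$, and all three do if $g=5$. We first enlarge $G$, as in \cite[\S3 and Proposition~4.1]{CL24}.

\begin{lem}
The group $G$ lies in a group $\tG\cong(\ZZ/2\ZZ)^3$ of fiber-preserving automorphisms with $F/\tG\cong\PP^1$.
\end{lem}
\begin{proof}
An \'etale double cover of a curve of genus $2$ is hyperelliptic (\cite[Theorem~5.10]{Acc94}). So if $g=3$, then $F$ has a hyperelliptic involution $\tau$. If $g=5$, choose generators $\sigma_1,\sigma_2$ of $G$. Then $F$ is the fiber product over $F/G$ of the hyperelliptic curves $F/\langle\sigma_1\rangle$ and $F/\langle\sigma_2\rangle$. Their hyperelliptic involutions are central and both induce that of $F/G$, so together they define an involution $\tau$ of $F$.

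In both cases $\tau$ commutes with $G$, and $F/\langle G,\tau\rangle$ is rational. Being canonically defined, $\tau$ gives a birational involution of $S$, which is biregular since $K$ is ample. Put $\tG=\langle G,\tau\rangle$.
\end{proof}

\begin{nota}
Let $\pi\colon S\to Y=S/\tG$ be the quotient map and $\ell\cong\PP^1$ a general fiber of $Y\to\PP^1$. For $\gamma\in\tG\setminus\{1\}$ let $\Delta_\gamma$ be the image of the fixed curve of $\gamma$. Put $\Delta=\sum\Delta_\gamma$. As is usual for abelian covers (\cite{Par91}), we attach to the components of $\Delta_\gamma$ the \emph{label} $\gamma$. The four elements of $\tG\setminus G$ are called \emph{odd}; their product is $1$.

Every stabilizer acts locally through a group of matrices $\mathrm{diag}(\pm1,\pm1)$. Hence the singularities of $Y$ are nodes, $\Delta$ is a normal crossing divisor avoiding them, and each $\Delta_\gamma$ is smooth. The \emph{label} of a node is the involution that fixes the points above it. Let $\tY\to Y$ be the minimal resolution.
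\end{nota}

\begin{lem}\label{lem: conic}
Every fiber of $Y\to\PP^1$ is one of the following, and for $g=3$ only the first occurs:
\begin{enumerate}
\item a reduced smooth rational curve containing no node;
\item $2\Gamma$, where $\Gamma$ is irreducible and contains two nodes;
\item $\Gamma+\Gamma'$ with $\Delta\cdot\Gamma=\Delta\cdot\Gamma'=3$. Either there is no node on it and $\Gamma,\Gamma'$ are $(-1)$-curves, or there is exactly one node, lying on both components.
\end{enumerate}
\end{lem}
\begin{proof}
The divisor $L=2K_Y+\Delta$ is Cartier, and it is ample because $\pi^*L=2K$. As $L\cdot\ell=(g-1)/2$, a fiber has at most $(g-1)/2$ components, counted with multiplicity.

Let $\Gamma$ be a component containing $\nu$ nodes, and $\widetilde\Gamma\subset\tY$ its strict transform. The fibers of $\tY$ are normal crossing trees of smooth rational curves, so $K_Y\cdot\Gamma=-2-\widetilde\Gamma^2$ and $\Gamma^2=\widetilde\Gamma^2+\nu/2$. Since $K_Y\cdot\ell=-2$, a fiber $\Gamma$ has $\nu=0$ and a fiber $2\Gamma$ has $\nu=2$. In a fiber $\Gamma+\Gamma'$ both strict transforms have negative square, so $K_Y\cdot\Gamma=K_Y\cdot\Gamma'=-1$. Then $L\cdot\Gamma=1$ gives $\Delta\cdot\Gamma=3$, and $0<\Gamma\cdot\Gamma'=-\Gamma^2=1-\nu/2$ gives the rest.
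\end{proof}

Let $r$ be the number of reducible fibers of $Y$, so that $b_2(Y)=2+r$ and $\Sign(Y)=-r$. Since $\pi^*\Delta_\gamma$ is twice the fixed curve of $\gamma$, we have $\Sign(\gamma)=2\Delta_\gamma^2$ for $\gamma\neq1$. The function $\gamma\mapsto\Sign(\gamma)$ is constant on the two cosets of $G$, and its average over $\tG$ is $\Sign(Y)$. Therefore
\begin{equation}\label{eq: sign Y}
\Sign(S)=2\Delta_\sigma^2,\qquad \Delta_\sigma^2+\Delta_x^2=-r\qquad\text{for all $\sigma\in G\setminus\{1\}$ and all odd $x$.}
\end{equation}

We want to show that $r=0$. This is at issue only for $g=5$. In that case the horizontal part $Q$ of $\Delta$ has only odd labels, and $Q\cdot\ell=6$. The \emph{pattern} of a vertical curve is the unordered list of the labels of its intersections with $Q$, counted with multiplicity. The pattern of $\ell$ generates $\tG$ because $F$ is connected.

\begin{lem}\label{lem: reducible}
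Let $\Gamma+\Gamma'$ be a reducible fiber of $Y$. After naming the odd elements $a,b,c,d$ and ordering the components suitably, one of the following holds.
\begin{enumerate}
\item Neither component lies in $\Delta$, and both have pattern $(a,b,c)$.
\item $\Gamma\subset\Delta_d$ has pattern $(a,b,b)$, and $\Gamma'\subset\Delta_{ad}$ has pattern $(a,c,c)$ or $(b,c,d)$.
\end{enumerate}
\end{lem}
\begin{proof}
Each component, say $\Gamma$, obeys two rules.

\emph{Product rule: $\prod_\gamma\gamma^{\Delta_\gamma\cdot\Gamma}$ is the label of the node on $\Gamma$, or $1$ if there is none.} Indeed, a nontrivial character $\psi$ of $\tG$ defines a double cover of $\tY$, branched along those components of $\Delta$ and those exceptional curves on whose labels $\psi$ is $-1$. This branch divisor has even degree on $\widetilde\Gamma$.

\emph{Generation rule: $\tG$ is generated by the labels of the components of $\Delta$ that meet $\Gamma$.} Let $I$ be the subgroup they generate. By the product rule it contains all stabilizers of points over $\Gamma$. So $\pi^{-1}(\Gamma)/I$ is an unramified $\tG/I$-cover of the sphere $\Gamma$, hence trivial. As $G$ preserves each component of $\pi^{-1}(\Gamma)$, we get $G\subset I$. Also $Q\cdot\Gamma\geq2$, so $I$ contains an odd element.

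Suppose that neither component lies in $\Delta$. Each pattern consists of three odd elements, which are distinct by the generation rule. Their product is the fourth odd element, and it must be the label of a common node. This is (i).

Otherwise the fiber contains no node. If only $\Gamma'$ lies in $\Delta$, then the pattern of $\Gamma$ has two entries, whose product is the label of $\Gamma'$. This violates the generation rule.

So let both components lie in $\Delta$. Both patterns have three entries. The product of either pattern is an odd element $a$, equal to the product of the labels of $\Gamma$ and $\Gamma'$. We may thus take these labels to be $d$ and $ad$, with $d\neq a$ odd. An odd triple with product $a$ is $(b,c,d)$ or of the form $(a,x,x)$, and the generation rule forces $x\in\{b,c\}$. As $\Delta_d$ is smooth, $d$ is not in the pattern of $\Gamma$, which is therefore, say, $(a,b,b)$. The pattern of $\Gamma'$ is different, since the pattern of $\ell$ generates $\tG$.
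\end{proof}

\begin{prop}\label{prop: r=0}
All fibers of $Y\to\PP^1$ are irreducible.
\end{prop}
\begin{proof}
Suppose that $r>0$. Lemma~\ref{lem: reducible} leaves two possible patterns for $\ell$.

\medskip

\noindent{\bf Case 1. The pattern of $\ell$ is $(b,b,b,a,c,d)$.}
Let $Q_x$ be the horizontal part of $\Delta_x$. Every reducible fiber is as in Lemma~\ref{lem: reducible}(ii). It consists of a $(-1)$-curve $\Gamma_j$ with an odd label other than $b$, and a $(-1)$-curve with label in $G$. By \eqref{eq: sign Y}, $\Delta_\sigma^2=-r/3$ for $\sigma\in G\setminus\{1\}$ and $\Delta_x^2=-2r/3$ for odd $x$. Hence
\[
Q_b^2=-2r/3,\qquad Q_a^2+Q_c^2+Q_d^2=-2r+r=-r.
\]
For $x=a,c,d$ the class $D_x=Q_b-3Q_x$ is orthogonal to $\ell$. It is thus a combination of $\ell$ and the $\Gamma_j$, and $D_x^2=-\sum_j(D_x\cdot\Gamma_j)^2$. For each $j$ the three numbers $D_x\cdot\Gamma_j$ are $-1,2,2$ in some order. Since $Q_b\cdot Q_x\geq0$, we get the contradiction
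\[
-9r=\sum_x D_x^2\leq 3Q_b^2+9(Q_a^2+Q_c^2+Q_d^2)=-11r.
\]

\noindent{\bf Case 2. The pattern of $\ell$ is $(a,a,b,b,c,c)$.}
For $x=a,b,c$, the number of reducible fibers whose components have labels $d$ and $xd$ is $-\Delta_{xd}^2$. By \eqref{eq: sign Y} this number $k$ is independent of $x$. As $\Delta_d^2=-3k$, we have $r=4k$, so $k>0$.

Fix one such fiber $\Gamma+\Gamma'$, with notation as in Lemma~\ref{lem: reducible}(ii), and a second one with labels $d$ and $bd$. Consider the double cover $W=S/\langle b,d\rangle\to Y$. Its branch curves are those with label outside $\langle b,d\rangle$, so $W\to\PP^1$ has genus $1$. Let $T_t\in\mathrm{SL}_2(\ZZ)$ denote its local monodromies.

In the first fiber $\Gamma'$ is a branch curve and $\Gamma$ is not. After contracting $\Gamma$, the fiber is a branch curve crossed transversally by the horizontal branch curve at four distinct points. This is Kodaira's type $\mathrm I_0^*$, with monodromy $T_1=-1$. In the second fiber neither component is a branch curve, and each crosses the branch locus twice. This is type $\mathrm I_2$, with unipotent monodromy $T_2$.

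The covering involution of $W\to Y$ is induced by $ad\in G$. It is thus trivial on rational cohomology, and $e(W)=e(Y)$. Comparing fibers,
\[
0=e(W)-e(Y)=-4+\sum_t\bigl(e(W_t)-e(Y_t)+2\bigr)\geq-4+\sum_t\bigl(2-b_1(W_t)\bigr).
\]
Resolving nodes and contracting $(-1)$-curves does not change $b_1(W_t)$, and Kodaira's table (\cite[V.7--V.10]{BHPV04}) shows that $2-b_1(W_t)=\rk(T_t-1)$. So $\sum_t\rk(T_t-1)\leq4$, as in the study of extremal rational elliptic surfaces (\cite{MP86}). Our two fibers contribute $3$. Hence all other monodromies are trivial, except possibly one, $T_3$, which has the eigenvalue $1$. But the relation $T_1T_2T_3=1$ gives $T_3=-T_2^{-1}$, whose only eigenvalue is $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: V4}]
Since $r=0$, the space $H^2(Y,\QQ)$ has a basis $\ell,\Phi$ with $\Phi^2=0$ and $\ell\cdot\Phi=1$. Thus $D^2=2(D\cdot\ell)(D\cdot\Phi)$ for every class $D$. Some $\Delta_\sigma$ with $\sigma\in G\setminus\{1\}$ is vertical, hence of square zero. By \eqref{eq: sign Y}, $K^2=8\chi$ and $\Delta_\gamma^2=0$ for all $\gamma$. So each $\Delta_\gamma$ is either a sum of smooth fibers, or horizontal and numerically a multiple of $\Phi$. Therefore $\Delta\cdot\Phi$ is the number $v$ of fibers contained in $\Delta$.

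Let $m$ be the number of double fibers of $Y$. Then $K_Y^2=K_{\tY}^2=8-2m$ and $K_Y\cdot\ell=-2$, so $2K_Y\cdot\Phi=m-4$. With $L=2K_Y+\Delta$ as before,
\[
8\chi=K^2=2L^2=4(L\cdot\ell)(L\cdot\Phi)=2(g-1)(m+v-4).
\]
These $m+v$ fibers pull back to fibers of $f$ divisible by $2$, and Lemma~\ref{lem: product} applies.
\end{proof}

\section{Fibrations of genus 3 with \texorpdfstring{$\ZZ/4\ZZ$}{Z/4Z}-action}\label{sec: C4}

\begin{nota}\label{nota: C4}
Let $f\colon S\to\PP^1$ be a fibration of genus $3$, and $\sigma\in\Aut_\QQ(S)$ a fiber-preserving automorphism of order $4$ with $g(F/\langle\sigma\rangle)=1$. Write the fixed curve of $\alpha=\sigma^2$ as $H+\Theta$, with $H$ horizontal and $\Theta$ vertical. By \eqref{eq: RH}, $H\cdot F=4$ and $\sigma$ has no fixed point on $F$. Hence $F/\langle\alpha\rangle$ is elliptic, and $\sigma$ has no fixed point on it either.
\end{nota}

\begin{thm}\label{thm: C4}
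In Notation~\ref{nota: C4}, suppose that the moving part of $|K|$ consists of fibers of $f$, and that the fixed part is $H+V$ with $V$ vertical and nonzero. Then $\#H^\sigma+2H^2\leq24$.
\end{thm}

We say that $H$ \emph{splits} if $H=H_1+H_2$, where the $H_j$ are $\sigma$-invariant and $H_j\cdot F=2$. The theorem follows at once from Lemmas~\ref{lem: split} and \ref{lem: no split} below. We let $\sigma$ act on $\sO_S(kF)=f^*\sO_{\PP^1}(k)$ through the trivial action on $\sO_{\PP^1}(k)$, and denote $\lambda$-eigenspaces by a superscript $\lambda$.

\begin{lem}\label{lem: forms}
For $\lambda=\pm i$ there is a section $\eta_\lambda\in H^0(\Omega^1_{S/\PP^1}(3F))^\lambda$ whose restriction to a general fiber is nonzero.
\end{lem}
\begin{proof}
By the holomorphic Lefschetz formula, $\sigma$ has trace $1$ on $H^1(\sO_F)$. Its eigenvalues there, and on $H^0(K_F)$, are therefore $1,i,-i$. By Hodge theory $H^j(\sO_S)^\lambda=H^j(\Omega_S^1)^\lambda=0$ for all $j$. In particular, restriction to a smooth fiber gives
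\begin{equation}\label{eq: restr}
H^1(\sO_S(F))^\lambda\cong H^1(\sO_F)^\lambda\cong\CC.
\end{equation}
The bundle $\Omega^1_S|_F$ is an extension of $K_F$ by $\sO_F$, so the $\lambda$-part of its Euler characteristic is $1-1=0$. Twisting by $F$ three times, we see that the $\lambda$-part of the Euler characteristic of $\Omega^1_S(3F)$ vanishes too. Moreover $H^2(\Omega_S^1(3F))$ is dual to $H^0(\Omega_S^1(-3F))=0$. Thus $H^0(\Omega_S^1(3F))^\lambda$ and $H^1(\Omega_S^1(3F))^\lambda$ have the same dimension. Now consider
\[
0\to\sO_S(F)\to\Omega_S^1(3F)\to\Omega^1_{S/\PP^1}(3F)\to0.
\]
If that dimension is positive, let $\eta_\lambda$ be the image of a nonzero element of $H^0(\Omega_S^1(3F))^\lambda$. It is nonzero on $F$ because $H^0(\sO_F)^\lambda=0$. If the dimension is zero, choose $\eta_\lambda$ whose coboundary generates $H^1(\sO_S(F))^\lambda$. By \eqref{eq: restr} the coboundary of $\eta_\lambda|_F$ is nonzero.
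\end{proof}

\begin{lem}\label{lem: split}
If $\#H^\sigma+2H^2>24$, then $H$ splits.
\end{lem}
\begin{proof}
The eigenbundles of $\alpha$ give a decomposition $\Omega_S^1|_H=\Omega^1_H\oplus\sO_H(-H)$, and $f^*\Omega^1_{\PP^1}$ maps into the first summand. We obtain a $\sigma$-equivariant map $\Omega^1_{S/\PP^1}|_H\to\sO_H(-H)$, which is an isomorphism at the points of $H\cap F$. The product of the images of $\eta_i$ and $\eta_{-i}$ is a $\sigma$-invariant section $u$ of $\sO_H(6F-2H)$, a line bundle of degree $24-2H^2$.

At a point of $H^\sigma$, the automorphism $\sigma$ acts on the conormal line by $\pm i$, hence on the fiber of this bundle by $-1$. So $u$ vanishes on $H^\sigma$. Having more zeros than its degree allows, $u$ vanishes identically on some component of $H$.

Thus one of the two forms, say $\eta$, has the property that $\eta|_F$ vanishes at a point $p\in H\cap F$, for general $F$. Since $\alpha^*\eta=-\eta$, the order of vanishing is even. So the divisor of $\eta|_F$ is $2p+2\sigma(p)$. Take for $H_1$ the union of the components of $H$ on which the image of $\eta$ vanishes, and put $H_2=H-H_1$.
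\end{proof}

In the next proof, the sign computation in Case~1 and the argument for $m=1$ in Case~2 are taken from \cite[\S5]{CL24}.

\begin{lem}\label{lem: no split}
Under the hypotheses of Theorem~\ref{thm: C4}, $H$ does not split.
\end{lem}
\begin{proof}
Suppose that $H=H_1+H_2$ is a splitting. The curves $H_1,H_2,\Theta$ are $\sigma$-invariant and pairwise disjoint. Choose a fiber $F_0$ on which $V$ has a nonzero part $V_0$.

\medskip

\noindent{\bf Case 1. $V_0=cF_0$ for some $c\in\QQ$.}
We have $c<1$ since $V$ is fixed, and $K\cdot V_0=4c$ is even by adjunction. So $c=1/2$ and $H_1\cdot V_0=1$. The point $H_1\cap V_0$ is fixed by $\sigma$, and local equations $x$ of $H_1$ and $y$ of $V_0$ are coordinates there. To first order, $\sigma$ multiplies $x$ by $\pm i$ and $y$ by $\pm1$. A general holomorphic $2$-form is a unit times $xy\,dx\wedge dy$, so $\sigma$ changes the sign of its leading term. This is impossible.

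\medskip

\noindent{\bf Case 2. $V_0$ is not proportional to $F_0$.}
By Zariski's lemma some component $C$ of $F_0$ has $V\cdot C<0$. Then $H\cdot C>K\cdot C\geq1$. Hence $C\not\subset\Theta$, and the multiplicity $m$ of $C$ in $F_0$ is at most $2$. Let $X$ be the minimal resolution of the nodal surface $S/\langle\alpha\rangle$, and $\oC\subset X$ the curve corresponding to $C$. It is a $\sigma$-invariant component of multiplicity $m$ in a reducible fiber, and
\[
2K_X\cdot\oC=(K-H-\Theta)\cdot C=V\cdot C-\Theta\cdot C<0.
\]
So $\oC$ is a $(-1)$-curve, and $(K-H-\Theta)\cdot C=-2$.

If $m=1$, then $\oC$ meets the rest of its fiber in a single point. As $\sigma$ fixes at least two points of $\oC\cong\PP^1$, it fixes a point at which $X\to\PP^1$ is a submersion. There a coordinate of the base is an invariant local coordinate of $X$, so a horizontal fixed curve passes through the point. But $\sigma$ has no fixed point on $F/\langle\alpha\rangle$.

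If $m=2$, then $H_j\cdot C\leq1$. This forces $H_1\cdot C=H_2\cdot C=K\cdot C=1$, and then $\Theta\cdot C=1$. The curves $H_1,H_2,\Theta$ thus give three distinct fixed points of $\sigma$ on $\oC$, so $\sigma$ is the identity on $\oC$. Then $\alpha=\sigma^2$ is the identity on $C$, contradicting $C\not\subset\Theta$.
\end{proof}

\section{Regular surfaces with \texorpdfstring{$|\Aut_\QQ(S)|=4$}{four numerically trivial automorphisms}}\label{sec: G4}

Let $S$ be as in Theorem~\ref{main} and $G=\Aut_\QQ(S)$. Write $|K|=|M|+Z$, where $Z$ is the fixed part, and let $\beta$ be the number of base points of $|M|$. The canonical map $\phi\colon S\dashrightarrow\Sigma\subset\PP^{\chi-2}$, with image $\Sigma$, factors through $S/G$.

\subsection{The fibration}

\begin{lem}\label{lem: KM}
We have $M^2\leq K\cdot M\leq8\chi$.
\end{lem}
\begin{proof}
The first inequality holds because $M$ is nef. Let $R\leq Z$ be the fixed curve of an involution of $G$, and $R^+$ the sum of its components of positive square. Then $K+R^+$ is nef, and every other component $C$ of $R$ has $(K-R)\cdot C=K\cdot C-C^2\geq0$. By \eqref{eq: inv},
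\[
8\chi=(K-R)\cdot(K+R)\geq(K-R)\cdot(K+R^+)\geq M\cdot(K+R^+)\geq M\cdot K.\qedhere
\]
\end{proof}

\begin{lem}\label{lem: pencil}
There is a fibration $f\colon S\to\PP^1$ for which $G$ is fiber-preserving and one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|M|=|(\chi-2)F|$;
\item $M\cdot F=8$, $g(F/G)\geq2$ and $M^2\geq8(\chi-3)+\beta$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $|F|$ is a pencil with irreducible general member, and that $|M-aF|\neq\emptyset$ for some $a\geq(\chi-3)/2$. Then $a^2F^2\leq M^2\leq8\chi<a^2$, so $F^2=0$ and $|F|$ defines a fibration $f$. As a rational function, $f$ is a quotient of two $2$-forms. It therefore factors through $\phi$ and is $G$-invariant. If $\Sigma$ is a curve, then $q(S)=0$ gives $|M|=|(\chi-2)F|$ for such a pencil, and we have (a).

Let $\Sigma$ be a surface, of degree $d\geq\chi-3$. Then
\[
d\cdot\deg\phi+\beta\leq M^2\leq8\chi,
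\]
so $\deg\phi$ is $4$ or $8$. If it were $4$, the canonical map of a resolution of $S/G$ would be birational onto $\Sigma$. Castelnuovo's inequality $d\geq3p_g-7=3\chi-10$ for such a surface (\cite[5.6]{Be79}) rules this out. So $\deg\phi=8$ and $d\leq\chi$.

It follows that $\Sigma$ is a scroll (cf.~\cite{Re86, X86}); we include the standard adjunction argument. Let $\Sigma'$ be the minimal resolution of the normalization of $\Sigma$, and $D\subset\Sigma'$ the pull-back of a general hyperplane section, of genus $p$. Since $h^0(\sO_D(D))\geq\chi-2$, Clifford's theorem shows that $\sO_D(D)$ is nonspecial, whence $p\leq3$. So $K_{\Sigma'}\cdot D<0$. As $q(\Sigma')=0$, the surface $\Sigma'$ is rational and $h^0(K_{\Sigma'}+D)=p$. If $p>0$, then $K_{\Sigma'}+D$ is nef, because a curve on which it is negative would be a $(-1)$-curve orthogonal to $D$. This gives
\[
0\leq(K_{\Sigma'}+D)^2=K_{\Sigma'}^2+4p-4-d\leq17-d,
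\]
which is absurd. So $p=0$, and $d+2=h^0(D)\leq h^0(M)=\chi-1$.

Thus $\Sigma$ has the minimal degree $d=\chi-3>4$. By Del Pezzo's theorem (\cite{EH87}) it is a rational normal scroll, possibly a cone, and any $\lceil d/2\rceil$ of its rulings lie in a hyperplane. The components of the inverse images of the rulings form a pencil $|F|$, to which the first paragraph applies. Since $f$ factors through $\phi$, the curve $F$ is the whole inverse image of a general ruling, so $M\cdot F=8$. As $\phi|_F$ is not constant, $F$ carries two independent $G$-invariant $1$-forms. This is (b).
\end{proof}

\begin{prop}\label{prop: cases}
Let $V$ be the vertical part of $Z$. Then $K\cdot V+\beta\leq24$, and one of the following holds.
\begin{enumerate}
\item $g=5$, $G$ acts freely on $F$, and $Z=V$.
\item $g=4$, $G$ is cyclic, and $Z=3H+V$, where $H$ is a horizontal curve fixed pointwise by $G$, with $H\cdot F=2$.
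\item $g=3$, $g(F/G)=1$, $|M|=|(\chi-2)F|$ and $Z=H+V$ with $V\neq0$. Here $H$ is the horizontal part of the fixed curve of an involution of $G$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose an involution $\alpha\in G$, with fixed points on $F$ if possible, and let $H$ be the horizontal part of its fixed curve. Vertical divisors have nonpositive square, so \eqref{eq: inv} gives
\begin{equation}\label{eq: KH}
K^2-H^2\leq8\chi,\qquad\text{with equality if $V=0$.}
\end{equation}

Assume first that Lemma~\ref{lem: pencil}(b) holds, and put $x=K\cdot F/8$. By \eqref{eq: RH}, either $x=1$ and $G$ acts freely on $F$, or $x\geq3/2$. Since $(K-xM)\cdot F=0$, the Hodge index theorem gives $(K-xM)^2\leq0$. Together with $K^2\geq K\cdot M$ this yields
\[
8\chi\geq K\cdot M\geq\frac{x^2}{2x-1}M^2\geq\frac{8x^2}{2x-1}(\chi-3).
\]
For $x\geq3/2$ the right side is at least $9(\chi-3)>8\chi$. So $x=1$, $Z=V$ and $H=0$. Then $8\chi\geq K^2\geq M^2+K\cdot V\geq8(\chi-3)+\beta+K\cdot V$, and we have (i).

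Now assume (a), so that $\beta=0$, and $K\cdot F\leq8$ by Lemma~\ref{lem: KM}. Write $Z=H+E+V$. By adjunction $(K+H)\cdot C\geq-2$ for every irreducible curve $C$, so
\begin{equation}\label{eq: E}
(K+H)\cdot E\geq-2E\cdot F\geq-16.
\end{equation}
Expanding $(K+H)\cdot(K-H)$ in \eqref{eq: KH}, we find
\begin{equation}\label{eq: budget}
(\chi-2)(K+H)\cdot F+(K+H)\cdot E+K\cdot V\leq8\chi.
\end{equation}
Hence $(K+H)\cdot F\leq8$. The divisor $Z|_F$ is that of a nonzero $G$-invariant $1$-form. So $g(F/G)\geq1$, and in case of equality $Z|_F$ is the ramification divisor of $F\to F/G$. As $H\cdot F$ is even, \eqref{eq: RH} leaves four possibilities:
\begin{enumerate}[label=(\arabic*)]
\item $K\cdot F=8$, $H=0$, and $F\to F/G$ is an \'etale cover of a curve of genus $2$;
\item $K\cdot F=6$, $H\cdot F=2$, $G$ is not cyclic, and $Z|_F$ is reduced;
\item $K\cdot F=6$, $H\cdot F=2$, $G$ is cyclic and fixes $H$ pointwise, and $E=2H$;
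\item $K\cdot F=H\cdot F=4$, $g(F/G)=1$, and $E=0$.
\end{enumerate}
In each of them $(K+H)\cdot F=8$, so \eqref{eq: budget} becomes
\begin{equation}\label{eq: 16}
(K+H)\cdot E+K\cdot V\leq16.
\end{equation}

In (1) and (2), $E$ is nonzero and shares no component with $H$. A component $C$ of $E$ has multiplicity $z\leq2$ in $Z$. Estimating as in \cite[\S2]{Be79},
\[
K\cdot C\geq\chi-2+zC^2\geq\chi-2-z(K\cdot C+2).
\]
So $K\cdot C\geq(\chi-6)/3>16$, contradicting \eqref{eq: 16}. In (3) we have $E\cdot F=4$, so \eqref{eq: E} and \eqref{eq: 16} give $K\cdot V\leq24$; this is (ii). In (4) we get $K\cdot V\leq16$. Moreover $V\neq0$, since otherwise \eqref{eq: KH} would read $8(\chi-2)=8\chi$. This is (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec: proof}
If $G\cong(\ZZ/2\ZZ)^2$, then we are in case (i) or (iii) of Proposition~\ref{prop: cases}, and Theorem~\ref{thm: V4} gives the conclusion.

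Suppose that $G=\langle\sigma\rangle$ is cyclic. Let $H$ be the horizontal part of the fixed curve of $\sigma^2$. In all three cases it is the support of the horizontal part of $Z$. We bound the terms of \eqref{eq: order4} that do not come from $H$.

The vertical part of $B$ has nonpositive square, and the vertical part of $A$ lies in $V$. The points counted by $k_1$ and $k_2$ are base points of $|K|$. Those not on $H$ therefore lie on $V$ or are base points of $|M|$, and each contributes at most $2$. Let $C$ be a component of $V$. If $C\subset A$, it contains none of these points and contributes $e(C)\leq2$. Otherwise $\sigma$ has at most $2h+2$ fixed points on the normalization of $C$, of genus $h$, and $C$ has at most $p_a(C)-h$ singular points. Thus
\[
\#C^\sigma\leq2p_a(C)+2=K\cdot C+C^2+4\leq4K\cdot C;
\]
here we use that $K\cdot C\geq1$ and $C^2\leq0$, with $C^2$ odd if $K\cdot C=1$. Altogether, the terms not coming from $H$ sum to at most $8K\cdot V+2\beta\leq192$. So \eqref{eq: order4} gives
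\[
32\leq4\chi-192\leq
\begin{cases}
0&\text{in case (i),}\\
e(H)&\text{in case (ii),}\\
\#H^\sigma+2H^2&\text{in case (iii).}
\end{cases}
\]
In case (ii) the curve $H$ has at most two components, so $e(H)\leq4$. In case (iii) the right side is at most $24$ by Theorem~\ref{thm: C4}. All three cases are impossible, and the proof is complete.\qed

\section{Examples}\label{sec: ex}

The following surfaces play no part in the proof. They show that both conclusions of Theorem~\ref{main} can fail for a minimal surface, however large $\chi(\sO_S)$ is.

\begin{ex}[Surfaces with $\Aut_\QQ(S)\cong\ZZ/4\ZZ$]\label{ex}
On the genus $3$ curve $F\colon y^2=x^8+1$, the automorphisms
\[
\sigma(x,y)=(ix,-y),\qquad\gamma(x,y)=(-x,-y)
\]
generate a group $\Lambda\cong\ZZ/4\ZZ\times\ZZ/2\ZZ$ with $F/\Lambda\cong\PP^1$. The elements $\sigma^{\pm1}$ and $\gamma$ have no fixed points, and $\sigma^2$ has four. On $dx/y$, $x\,dx/y$ and $x^2dx/y$ the pair $(\sigma,\gamma)$ has eigenvalues $(-i,1)$, $(1,-1)$ and $(i,1)$.

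For $n\geq2$, let $C\to\PP^1$ be a $\Lambda$-cover with local monodromies $\sigma,\sigma^{-1},\gamma,\dots,\gamma$, where $\gamma$ occurs $2n$ times. The only nontrivial element of $\Lambda$ with fixed points on $C\times F$ is $\sigma^2$, which has sixteen. So $X=(C\times F)/\Lambda$ has four nodes and ample canonical class. Its minimal resolution $S$ is a minimal surface of general type with $q(S)=0$.

The curve $C/\langle\gamma\rangle$ covers $\PP^1$ with only two branch points, so it is rational. Hence the characters $(\pm i,1)$ do not occur in $H^1(C,\CC)$, and only the character $(1,-1)$ contributes to $(H^1(C,\CC)\otimes H^1(F,\CC))^\Lambda$. It follows that $p_g(S)=g(C/\langle\sigma\rangle)=n-1$, and that the automorphism of order $4$ induced by $1\times\sigma$ is trivial on $H^*(X,\QQ)$. It fixes each node, because every fixed point of $\sigma^2$ on $C$ is fixed by $\sigma$. So it is numerically trivial on $S$.

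For $n=\chi(\sO_S)>188$, the bound $|\Aut_\QQ(S)|\leq4$ of \cite[Theorem~A]{Cai04} gives $\Aut_\QQ(S)\cong\ZZ/4\ZZ$. Since $S$ contains rational curves, it is not isogenous to a product. This disproves \cite[Conjecture~1.2]{CL24}.
\end{ex}

\end{document}
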